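\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbf P}}
\def\E{{\mathbf E}}
\def\ga{\gamma}
\def\eps{\epsilon}
\def\la{\lambda}
\def\si{\sigma}
\def\La{\Lambda}
\def\cE{{\mathcal E}}
\def\cP{{\mathcal P}}
\def\cG{{\mathcal G}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{The critical point of a layered van der Waals fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study hard rods on the lines of $\R\times\Z$. Rods on the same line attract through a Kac pair potential of range $\ga^{-1}$, and rods on adjacent lines through the same potential multiplied by an exponentially small factor. We prove that for every small fixed $\ga$ this fluid has a critical point. Above a temperature $T_c$ the Gibbs measure is unique and correlations decay exponentially, and the compressibility diverges as $T\downarrow T_c$. Below a temperature which differs from $T_c$ by $o(1)$ as $\ga\to0$, liquid and vapor coexist. No symmetry relates the two phases. The main step is an exact representation of the fluid by a monotone Markov field.
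\end{abstract}

\section{Introduction}

We consider hard rods of unit length on the lines, or ``layers'', of $\R\times\Z$. A configuration is $q=(q_i)_{i\in\Z}$, where the points of $q_i\subset\R$ are at distance at least $1$ from each other. Two rods at $x$ and $y$ have energy $-J_\ga(x-y)$ if they are in the same layer, and $-\eps J_\ga(x-y)$ if they are in adjacent layers. Here $J_\ga(x)=\ga J(\ga x)$, $J=U*U$, and $U$ is an even Lipschitz probability density supported in $[-\frac12,\frac12]$. Up to a shift of the chemical potential the Hamiltonian is
\begin{equation}\label{H}
H=-\sum_i\int\Big(\frac12m_i(z)^2+\eps\,m_i(z)m_{i+1}(z)\Big)dz,\qquad
m_i(z)=\sum_{x\in q_i}\ga U(\ga(x-z)).
\end{equation}
The Gibbs weight is $e^{-\beta H+\nu N}$, where $N$ is the number of rods. We call pressure the limit $p(\beta,\nu)$ of $\log Z$ per unit length. The density is $\partial_\nu p$, and we call $\chi=\partial_\nu^2p$ the compressibility, omitting the usual factor $\beta(\partial_\nu p)^{-2}$.

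When $\ga\to0$ a single layer is described by the van der Waals free energy
\[
f_\beta(\rho)=\rho\log\frac{\rho}{1-\rho}-\rho-\frac\beta2\rho^2 ,
\]
see \cite{KUH,LP}. Since $f_\beta''=\rho^{-1}(1-\rho)^{-2}-\beta$, for each $\beta>27/4$ there is exactly one value $\nu_\beta$ for which $f_\beta(\rho)-\nu_\beta\rho$ has two minimizers $\rho_-<\rho_+$. We call $\{(\beta,\nu_\beta):\beta>27/4\}$ the \emph{van der Waals line}. Off this line the minimizer is unique. Let $W(\rho)$ be $f_\beta(\rho)-\nu\rho$ minus its minimum, and for an interval $I$ put
\[
\cE_I(\rho)=\int_IW(\rho(x))dx+\frac\beta4\int_I\int_IJ(x-y)\big(\rho(x)-\rho(y)\big)^2dx\,dy .
\]
For $\nu=\nu_\beta$, the surface tension $F(\beta)$ is the infimum of $\cE_\R$ over the profiles equal to $\rho_-$ near $-\infty$ and to $\rho_+$ near $+\infty$.

A point $(\beta,\nu)$ is \emph{regular} if the following holds uniformly in a neighborhood of it. For some $\xi<\infty$, a change of the boundary condition outside $[-L,L]^2$ changes the expectation of any bounded local observable $O$ by at most $C\|O\|_\infty e^{-L/\xi}$, with $C$ depending on the support of $O$. The other points are \emph{singular}. At a regular point the Gibbs measure is unique, correlations decay exponentially, and $\chi$, which is the sum of the density correlations, is finite and continuous.

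We say that the compressibility is \emph{finite} at $(\beta,\nu)$ if $\partial_\nu p$ exists there and the one-sided derivatives satisfy $|\partial^\pm_\nu p(\beta,\nu')-\partial_\nu p(\beta,\nu)|\le C|\nu'-\nu|$ for $\nu'$ near $\nu$. Otherwise it is \emph{infinite}.

\begin{thm}\label{main}
Fix $\beta_*>27/4$ and let $\eps=e^{-F(\beta_*)/\ga}$. Fix also $0<\beta_1<\beta_*<\beta_2$ and any $M>\sup\{|\nu_\beta|:27/4<\beta\le\beta_2\}$. For all $\ga$ small enough there are $\beta_c\le\beta_c'$, both converging to $\beta_*$ as $\ga\to0$, with the following properties.
\begin{enumerate}
\item[(i)] All points with $\beta_1\le\beta<\beta_c$ and $|\nu|\le M$ are regular.
\item[(ii)] There is $\nu_c$, converging to $\nu_{\beta_*}$, such that the compressibility is infinite at $(\beta_c,\nu_c)$. Moreover, at fixed $\ga$,
\begin{equation}\label{diverge}
\lim_{\beta\uparrow\beta_c}\ \max_{|\nu|\le M}\chi(\beta,\nu)=\infty .
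\end{equation}
\item[(iii)] For each $\beta\in[\beta_c',\beta_2]$ there is a value of $\nu$ at which the density jumps, and two translation invariant Gibbs measures with different densities coexist. For fixed $\beta\in(\beta_*,\beta_2]$ and $\ga\to0$, this value converges to $\nu_\beta$, the two densities to $\rho_\pm$, and the pressure to $\rho_\pm/(1-\rho_\pm)-\beta\rho_\pm^2/2$.
\end{enumerate}
\end{thm}

Fontes, Marchetti, Merola, Presutti and Vares \cite{FMMPV} proved a phase transition for weakly coupled Kac--Ising layers. They asked whether the same happens for hard rods, which would carry out Kac's proposal for the liquid--vapor transition at finite range. Part (iii) gives a positive answer for the vertical interaction considered here. The main result is (ii): a continuum fluid with a pair potential of finite range has a critical point, in the sense that its density fluctuations diverge when the point is approached from the one-phase region.

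The proof rests on the following idea. Near coexistence a layer switches between liquid and vapor at a rate $\la\approx e^{-F(\beta)/\ga}$. When $\eps$ is comparable to $\la$, the fluid seen on the scale $\la^{-1}$ is close to an Ising ferromagnet with one continuous direction. Closeness alone is not enough, because an arbitrarily small perturbation can decide the behavior near a critical point. We show that the fluid is \emph{exactly} equivalent to a monotone Markov field, although the rods are not positively correlated. A spin of this field is a sign together with a ``noise'', which carries all the errors of the Ising approximation. Two different spins are comparable only when their signs differ. For this order monotonicity is an open condition, so it passes from the limit to small $\ga$. A two-dimensional argument then shows that a point of finite compressibility is regular. Hence the compressibility cannot stay bounded up to the first singular temperature.

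The theorem leaves the following questions open.
\begin{itemize}
\item Is $\beta_c'=\beta_c$ (up to the end point), and is the density continuous on the critical isotherm? We prove \eqref{diverge}, but we do not exclude a jump at $\beta_c$ itself.
\item Are the critical exponents those of the planar Ising model?
\item What happens for $\eps=\ga^A$, the size used in \cite{FMMPV}, or for a vertical interaction of microscopic range? Neither case is covered here.
\end{itemize}

\noindent{\bf Comments.}
First order transitions in the continuum are known for the Widom--Rowlinson model \cite{R71,DH}, for Kac potentials with a four-body repulsion \cite{LMP}, and for saturated interactions \cite{DR}. For pair interactions they were proved recently for a Kac model in which space is divided into fixed boxes \cite{HJLP}, and for a specially constructed radial potential of infinite range \cite{OAI}. As far as we know, these works do not prove that the compressibility diverges. Layered Kac models go back to Kac and Helfand \cite{KH}; see \cite{FMMPV2} for Ising layers at the mean field critical temperature.

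Several ideas below come from earlier work. The description of a layer by a jump process is due, for Ising spins, to Cassandro, Orlandi and Presutti \cite{COP}. Viewing a model as a small perturbation of a tensor network is in the spirit of \cite{KR}. The proof of Proposition \ref{planar} adapts the surface tension estimate of Aizenman and Peled \cite{AP} (see also \cite{AHP}), disagreement percolation \cite{BM}, and the finite size criterion of Martinelli and Olivieri \cite{MO}.

\section{Windows}\label{sec:windows}

All estimates are proved along sequences $\ga\to0$ on which $(\beta,\nu)$ converges to a \emph{limit point}; $o(1)$ refers to this limit. Limiting quantities such as $W$ and $F$ are evaluated at the limit point. We take $\ga$ so small that $0\le m_i\le2$.

In this section and the next we study a single layer. Its Gibbs measure $\P$ is unique and invariant under translations and reflections, and its pressure $p^0$ is analytic \cite{Ruelle}. Put $R=\ga^{-1}$. The \emph{windows} are the intervals $[(2n-1)R,(2n+1)R)$, and $X_n$ is the configuration in the $n$-th window, shifted to $[-R,R)$. Then $(X_n)$ is a stationary Markov chain. Call $T$ its kernel and $\pi$ the law of $X_0$.

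Lengths are multiples of $2R$; we omit the roundings. For $r=2Rn$ let $k_r(a,b)$ be the density of $T^n(a,db)$ with respect to $\pi$. We use the version given by the transfer operator, which is defined for all $a$ and $b$.

Let $\rho_s$ be a zero of $W$. A window configuration $a$ is \emph{$\zeta$-good of type $s$} if
\[
\sup_\varphi\Big|\ga\sum_{x\in a}\varphi(\ga x)-\rho_s\int_{-1}^1\varphi\Big|<\zeta ,
\]
where $\varphi$ runs over the $1$-Lipschitz functions bounded by $1$. Off the van der Waals line there is only one type. For $\beta>27/4$ the \emph{label} $s(a)\in\{+,-\}$ is the sign of $m(0)-\frac12(\rho_++\rho_-)$, and $S_\pm=\{a:s(a)=\pm\}$. For small $\zeta$ the label of a good window is its type.

\begin{lem}\label{ld}
There is a constant $C$ such that the following holds for each small $\zeta$, when $\ga$ is small enough.
\begin{enumerate}
\item[(a)] Given $\eta,B>0$ there is $n$, independent of $\ga$, such that for any $X_0$ the conditional probability that more than $\eta n$ of $X_1,\dots,X_n$ are not $\zeta$-good is at most $e^{-B/\ga}$.
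\item[(b)] If $a,a'$ are $\zeta$-good of the same type, then $T^2(a,\cdot)\ge e^{-C\zeta/\ga}T^2(a',\cdot)$. For arbitrary $a,a'$ this holds with $\zeta=1$. In particular $k_r\le e^{C/\ga}$ for $r\ge6R$.
\end{enumerate}
If the limit point is on the van der Waals line, then also:
\begin{enumerate}
\item[(c)] For some $c(\zeta)>0$, the windows $X_0$ and $X_1$ are $\zeta$-good of the same type with probability at least $1-e^{-c(\zeta)/\ga}$.
\item[(d)] Let $D_n$ be the event that $X_0$ and $X_n$ are $\zeta$-good of types $-$ and $+$. For each fixed $n$, $\P(D_n)\le e^{-(F-C\zeta)/\ga}$. If $\pi(S_\pm)\ge1/3$, there is a fixed $n\ge2$ with $\P(D_n)\ge e^{-(F+C\zeta)/\ga}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the Lebowitz--Penrose estimate (\cite{LP}; see also Chapter 4 of \cite{Presutti}) in the following form. Let $\La$ be the union of a fixed number of consecutive windows, and $I=\ga\La$. Let $Z(\mathcal A)$ be the partition function in $\La$ with free boundary conditions, restricted to $\ga\sum_x\delta_{\ga x}\in\mathcal A$. Then $\ga\log Z(\mathcal A)$ is asymptotically at most $-\inf_{\mathcal A}\mathcal F$ for weakly closed $\mathcal A$, and at least $-\inf_{\mathcal A}\mathcal F$ for weakly open $\mathcal A$, where
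\begin{equation}\label{LPF}
\mathcal F(\rho)=\cE_I(\rho)+\frac\beta2\int_Ij\rho^2+{\rm const}\,|I|,\qquad j(x)=\int_{I^c}J(x-y)dy .
\end{equation}
The lower bound is unchanged if rods are forbidden within distance one of the ends of $\La$. (For hard rods both bounds follow by cutting $\La$ into short pieces and using the explicit canonical partition function.)

We also use a coercivity property: if $I$ has length $2$ or $4$ and $\cE_I(\rho)$ is small, then $\rho$ is close in $L^1(I)$ to a constant $\rho_s$. Indeed, the first term of $\cE_I$ makes $\rho$ close to a function with values in the zeros of $W$. Since $J$ is bounded below near $0$, the second term makes this function almost constant.

(a) Condition on the rods outside the $n$ windows. Their interaction with the inside is $O(\ga^{-1})$, and the term with $j$ in \eqref{LPF} is bounded, both uniformly in $n$. By coercivity each window which is not good contributes at least some $c>0$ to $\cE_I$. The probability is therefore at most $e^{(C-c\eta n)/\ga}$.

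(b) Given $X_0$, the unit interval to the right of the window is empty with probability bounded below, whatever the configuration further right. On that event $X_0$ affects the future only through the Kac energy. Replacing $a$ by $a'$ changes this energy by $O(\zeta/\ga)$, or by $O(1/\ga)$ in the general case. Finally, $X_2$ does not involve that unit interval.

(c), (d) The law of the rods in $\La$ has density proportional to the free Gibbs weight times $h(a)h(\bar b)$. Here $a$ and $b$ are the first and last windows, $\bar b$ is $b$ reflected, and $h(a)$ is the average, over the Gibbs measure of the adjacent half-line, of the Boltzmann factor of the interaction with $a$. As in (b), $h(a)=h_se^{O(\zeta/\ga)}$ when $a$ is $\zeta$-good of type $s$, with $h_s$ independent of $a$ and $\zeta$.

Suppose that the end windows are $\zeta$-good of types $s,s'$. Let $\rho^{\rm ext}$ be $\rho$ extended by $\rho_s$ on the left and by $\rho_{s'}$ on the right. Since $j$ is Lipschitz and is supported in the end windows,
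\[
\cE_I(\rho)+\frac\beta2\int_Ij\rho^2=\cE_\R(\rho^{\rm ext})+\frac\beta4(\rho_s^2+\rho_{s'}^2)\int_Ij+O(\zeta).
\]
So there are numbers $A_\pm$, depending on $\ga$ and $|I|$, such that for sets $\mathcal A$ of such configurations
\begin{equation}\label{AA}
\P(\mathcal A)=A_sA_{s'}\exp\Big\{-\ga^{-1}\Big(\inf_{\mathcal A}\cE_\R(\rho^{\rm ext})+O(\zeta)\Big)\Big\}.
\end{equation}
This is meant as an upper bound for closed sets and a lower bound for open sets, and $O(\zeta)$ is uniform in $|I|$. Taking a neighborhood of the constant $\rho_s$ gives $A_s\le e^{C\zeta/\ga}$. The upper bound in (d) follows.

To prove (c), take $\zeta'\ll\zeta$. By (a), except with probability $2e^{-1/\ga}$, there is a $\zeta'$-good window among the $n$ windows on each side of $X_0,X_1$. Apply \eqref{AA} with $\zeta'$ to each of the $n^2$ possible intervals. By coercivity, the infimum over the complement of the event in (c) is bounded below by a positive constant which depends only on $\zeta$. This proves (c) if $\zeta'$ is small.

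If $\pi(S_s)\ge1/3$, then by (c) both end windows are good of type $s$ with probability at least $1/4$. Hence $A_s\ge e^{-C\zeta/\ga}$. An almost optimal profile for $F$ now gives the lower bound in (d).
\end{proof}

\begin{lem}\label{Fmon}
$F$ is positive and strictly increasing on $(27/4,\infty)$.
\end{lem}

\begin{proof}
Positivity follows from coercivity. Along the van der Waals line, $\partial_\beta W$ is a quadratic polynomial in $\rho$ with leading coefficient $-1/2$ which vanishes at $\rho_\pm$. Thus $\partial_\beta W=\frac12(\rho-\rho_-)(\rho_+-\rho)$. Differentiating $W'(\rho_\pm)=0$ shows that $\rho_+$ increases and $\rho_-$ decreases with $\beta$.

Let $\beta<\beta'$ and let $\rho$ be a competitor for $F(\beta')$. Its truncation $\tilde\rho$ to $[\rho_-,\rho_+]=[\rho_-(\beta),\rho_+(\beta)]$ is a competitor for $F(\beta)$. The energy of $\rho$ at $\beta'$ exceeds that of $\tilde\rho$ at $\beta$ by at least
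\[
(\beta'-\beta)\Big(\frac12\int(\tilde\rho-\rho_-)(\rho_+-\tilde\rho)+\frac14\int\!\!\int J(x-y)(\tilde\rho(x)-\tilde\rho(y))^2\Big).
\]
The bracket is bounded below by a positive constant, again by the coercivity argument.
\end{proof}

\section{The jump process}\label{sec:jump}

In this section $\beta$ converges to a value larger than $27/4$, and $\nu=\nu_0(\beta)$ is the value at which the layer has density $\frac12(\rho_++\rho_-)$. By the Lebowitz--Penrose limit and convexity, $\nu_0-\nu_\beta\to0$. By Lemma \ref{ld}(c), $\pi(S_\pm)\to1/2$.

For $r=2Rn$ put $\kappa(r)=\E[s(X_0)s(X_n)]$. Let $r_*$ be the first $r$ with $\kappa(r)\le1/e$, and define $\la=1/(2r_*)$.

\begin{prop}\label{kernel}
We have $\ga\log\la\to-F$. There are a length $\ell_0=e^{o(1/\ga)}$ and functions $\omega,\tilde\omega$ with values in $[-1,1]$ such that $\omega-s$ and $\tilde\omega-s$ tend to $0$ in $L^1(\pi)$, and
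\begin{equation}\label{K}
\sup_{r\ge\ell_0}\ \sup_{a,b}\big|k_r(a,b)-1-\omega(a)\tilde\omega(b)e^{-2\la r}\big|\to0 .
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{ld}(c) the label changes in one step with probability at most $e^{-c_0/\ga}$, for some $c_0>0$. Let $\vartheta=e^{-C\zeta/\ga}$ be the constant in Lemma \ref{ld}(b) and let $N=\vartheta^{-2}$. Take $\zeta$ so small that $N^2e^{-c_0/\ga}\to0$. Write $\pi_s=\pi(\cdot\,|S_s)$. A chain started from $\pi_s$ keeps its label for $N$ steps with probability $1-o(1)$. Since $\pi_sT^N\le\pi/\pi(S_s)$, this gives $\|\pi_sT^N-\pi_s\|\to0$ in total variation.

\emph{Step 1.} Start three chains from $a$, $\pi_+$ and $\pi_-$. Let them run independently until all three are good. By Lemma \ref{ld}(a), this takes a bounded number of steps with probability $1-o(1)$. If the first chain then has the same type as one of the others, Lemma \ref{ld}(b) lets these two meet two steps later with probability $\vartheta$. In case of failure, repeat. With probability $1-o(1)$ the first chain has met one of the others by time $N$. Hence, uniformly in $a$,
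\begin{equation}\label{dom}
T^N(a,\cdot)\le3\pi+\text{a measure of mass }o(1).
\end{equation}
The same coupling for two chains started from $\pi_s$ gives $\int\pi_s(da)\|T^N(a,\cdot)-\pi_s\|\to0$. Together with \eqref{dom} this yields
\begin{equation}\label{rank2}
\sup_a\Big\|T^{2N}(a,\cdot)-\sum_s\frac{1+s\,\omega(a)}2\,\pi_s\Big\|\to0,\qquad\omega(a)=\E[s(X_N)|X_0=a].
\end{equation}
The same holds for the reversed chain, with a function $\tilde\omega$.

\emph{Step 2.} By \eqref{dom}, $\sup k_{r+2RN}\le3+o(1)\sup k_r$. Starting from Lemma \ref{ld}(b) and iterating $\ga^{-1}$ times, we get $k_r\le4$ for $r\ge4R^2N$. Put $\ell_0=8R^2N$, and for $r\ge\ell_0$ apply \eqref{rank2} at both ends of $k_r$. The average of $k_{r'}$ under $\pi_s\otimes\pi_{s'}$ is $1+ss'\kappa(r')+o(1)$, and $\kappa$ changes by $o(1)$ over a length $\ell_0$. Therefore
\[
k_r(a,b)=1+\omega(a)\tilde\omega(b)\kappa(r)+o(1)
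\]
uniformly in $a$, $b$ and $r\ge\ell_0$.

By the Markov property it follows that $\kappa(r+r')=\kappa(r)\kappa(r')+o(1)$ uniformly; this is trivial if $r$ or $r'$ is less than $\ell_0$. Also $\kappa>1/e$ before $r_*$, and $\kappa(r_*)\to1/e$. So for each fixed $n$ we have $\kappa(r_*/n)\to e^{-1/n}$, and $\kappa(r)\ge e^{-1/n}-o(1)$ for $r\le r_*/n$. This gives $\kappa(r)=e^{-r/r_*}+o(1)$ uniformly in $r$, and hence \eqref{K}. Letting $\zeta\to0$ slowly makes $\ell_0=e^{o(1/\ga)}$.

\emph{Step 3.} Suppose that two good windows have different labels. Between them there is either a run of $n$ windows which are not good, or a pair of good windows of opposite types at distance at most $n$. Choose $n$ by Lemma \ref{ld}(a) with $B=F$, and use (d). We get $1-\kappa(r)\le o(1)+Cnre^{-(F-C\zeta)/\ga}$. Thus $\limsup\ga\log\la\le-F$.

Conversely, by (b) and (d), from any good window the chain reaches a good window of type $+$ in a fixed number of steps with probability at least $e^{-(F+C\zeta)/\ga}$. The coupling of Step 1 then makes any two chains meet within $e^{(F+C'\zeta)/\ga}$ steps, with probability $1-o(1)$. Thus $\liminf\ga\log\la\ge-F$.
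\end{proof}

A \emph{block} of length $\ell$ is the piece of a layer between two points of $2R\Z$ at distance $\ell$, together with the two windows centered at these points. We rescale the piece to $[0,1]$, so that $m$ becomes a function on $[0,1]$ determined by the block. For a functional $\Phi$ of $m$ put
\[
K[\Phi](a,b)=k_\ell(a,b)\,\E[\Phi(m)\,|\,\text{the end windows are }a,b].
\]
Let $\si(z)$, $z\in[0,1]$, be the Markov process on $\{+,-\}$ which flips at rate $u$, and define
\[
K^0[\Phi](s,s')=2\,E\big[\Phi(\rho_\si)\mathbf 1_{\si(1)=s'}\,\big|\,\si(0)=s\big].
\]

\begin{prop}\label{block}
Suppose that $\liminf\ga\log\ell>0$ and $\la\ell\to u\in[0,\infty)$. There is a set $G$ with $\pi(G)\to1$ such that, for each $j\ge0$ and $\Phi=e^{\alpha\int m}\,m(z_1)\cdots m(z_j)$,
\[
K[\Phi](a,b)-K^0[\Phi](s(a),s(b))\to0 ,
\]
uniformly in $a,b\in G$, in $z_1,\dots,z_j\in[0,1]$ and in bounded $\alpha$.
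\end{prop}

\begin{proof}
Let $Q$ be the event that all windows within distance $\ell_0^2$ of the origin are $\zeta$-good of the same type. By Lemma \ref{ld}(c) we can let $\zeta\to0$ so slowly that $\P(Q)\to1$. Choose $G$ with $\pi(G)\to1$ so that, uniformly on $G$, $\P(Q|X_0=a)\to1$ and $\omega-s$, $\tilde\omega-s\to0$.

Expanding the exponential, we may take $\alpha=0$. Group the points $0,\ell z_1,\dots,\ell z_j,\ell$ into clusters by linking points at distance at most $3\ell_0$. Choose a representative window in each cluster, taking the end windows for the two end clusters. Replace each $m(z_i)$ by $\rho_s$, where $s$ is the label of its representative.

This changes $\Phi$ by $o(1)$, unless the windows spanned by some cluster fail to be good of the same type. Since $k_r\le4$ for $r\ge\ell_0$, that event has $K$-weight at most $16\P(Q^c)$ for an inner cluster, and at most $4\P(Q^c|X_0=a)$, or the same with $b$, for an end cluster. Finally, by \eqref{K} the labels of the representatives have asymptotically the finite dimensional distributions of $\si$.
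\end{proof}

\section{Hidden spins}\label{sec:hidden}

We return to the full system, and cut every layer at the points of $\ell\Z$. The blocks are the vertices of $\Z^2$. Horizontal edges correspond to cuts, and vertical edges to pairs of facing blocks. Take as reference the single layer measure at $(\beta,\nu')$, and put
\[
\theta=\beta\eps\ell,\qquad\alpha=(\nu-\nu')\ell .
\]
By \eqref{H}, the Gibbs measure in a rectangle of blocks is obtained as follows. The windows at the inner cuts have a priori law $\pi$. Each block has weight $K[e^{\alpha\int m}\,\cdot\,]$. Each vertical edge has weight $e^{\theta\int mm'}$, where $m,m'$ belong to its two blocks. The boundary condition fixes the windows on the two sides, and the profiles above and below. We now split the weight of each inner edge by means of a new spin.

\medskip\noindent{\bf Vertical edges.}
Let $x$ be uniform on $[0.01,0.99]$. Let $x'$ be its image under the map which sends $[0.01,0.5]$ onto $[0,0.01]$ and $(0.5,0.99]$ onto $(0.99,1]$, affinely and increasingly. Let $j\ge2$ have probability $2^{1-j}$, let $z_1,\dots,z_j$ be uniform on $[0,1]$, and let $s,\xi,\xi'$ be symmetric signs. All these choices are independent. The spin is $y=(s,n)$, with sign $s$ and noise $n=(x,\xi,\xi',j,z_1,\dots,z_j)$. Define
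\begin{align*}
\phi_n(m)&=\sqrt{0.98}\;m(x)+\xi\sqrt{0.02}\;m(x'),\\
\Gamma_n(m)&=\xi'\big(2^{j-1}\theta^j/j!\big)^{1/2}m(z_1)\cdots m(z_j),\\
g_y(m)&=1+s\sqrt\theta\,\phi_n(m)+\Gamma_n(m).
\end{align*}
Averaging over the signs removes all cross terms, and $E[\phi_n(m)\phi_n(m')]=\int_0^1mm'$. Hence
\begin{equation}\label{vert}
e^{\theta\int mm'}=E\,[g_y(m)g_y(m')].
\end{equation}
For small $\theta$ we have $\Gamma_n=O(\theta)$ uniformly, and $\Gamma_n\to0$ uniformly as $j\to\infty$.

The purpose of this choice of $\phi_n$ is to keep $x$ away from the ends of the block. If $\varphi\ge0$ is concave on $[0,1]$, then $\varphi(x')\le2\varphi(x)$, because $x'$ lies between $x$ and the nearer end point. So $\phi_n(\varphi)\ge0.7\varphi(x)$. The function $\cG(z,z')=\min(z,z')(1-\max(z,z'))$ is nonnegative and concave in each variable. Therefore, for an absolute $c>0$ and all $n,\tilde n$,
\begin{equation}\label{pos}
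\begin{gathered}
\phi_n(\varphi)\ge c\quad\text{for }\varphi(z)=z,\ 1-z,\ z(1-z),\\
(\phi_n\otimes\phi_{\tilde n})(\cG)\ge(0.98-0.56-0.08)\,\cG(x,\tilde x)\ge c .
\end{gathered}
\end{equation}

\medskip\noindent{\bf Horizontal edges.}
One possibility is to use the window itself as the spin; we do so in Lemma \ref{dob}. In the rest of this section $\nu'=\nu_0$, $G$ is the set of Proposition \ref{block}, and the spin is $y=(a,\xi,a')$. Here $a$ has law $\pi(\cdot|G)$, $a'$ has law $\pi(\cdot|G^c)$, and $\xi$ is a symmetric sign, all independent. The sign of $y$ is $s(a)$. For a function $\varphi$ of a window put
\[
L_y\varphi=\varphi(a)+\xi\sqrt{\pi(G^c)/\pi(G)}\;\varphi(a'),
\]
dropping the last term if $\pi(G^c)=0$. Then
\begin{equation}\label{hor}
\int\varphi\varphi'\,d\pi=\pi(G)\,E\,[L_y\varphi\;L_y\varphi'].
\end{equation}

\medskip
Insert \eqref{vert} and \eqref{hor}, and integrate out the rods. We obtain a Markov field of spins on the edges of $\Z^2$. Its weight is the product over the vertices of
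\[
A(y_l,y_r,y_u,y_d)=(L_{y_l}\otimes L_{y_r})\,K\big[e^{\alpha\int m}g_{y_u}g_{y_d}\big],
\]
where $y_l,y_r,y_u,y_d$ are the spins on the left, right, upper and lower edges. At boundary vertices some of the factors are replaced by the boundary condition for the rods. Let $\theta$ be small, $\alpha$ bounded, and $\la\ell\to u>0$. Then $k_\ell$ is bounded above and below by \eqref{K}, while $\pi(G^c)\to0$. So all vertex weights, including those at the boundary, lie between two positive constants.

Two facts will be used for both choices of the horizontal spin.
\begin{itemize}
\item The expectation of a bounded local observable $O$ of the rods is the expectation of a bounded local function of the spins, which does not depend on the boundary condition. This function is the ratio of the weights, with and without $O$, of a fixed box containing the support of $O$, given the spins on the edges leaving that box.
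\item Change $(\beta,\nu)$ slightly, keeping $\ga$, $\ell$ and the reference measure fixed. By \eqref{H} the block weight is multiplied by a factor uniformly close to $1$, and $\theta$ changes slightly. So $A$ and its derivatives in $\alpha$ vary continuously in the sup norm.
\end{itemize}
In particular, to prove regularity it is enough to show that the influence of boundary spins decays exponentially, uniformly for nearby parameters.

\medskip\noindent{\bf The order.}
We add two values $\top$ and $\bot$, to be used only as boundary conditions. On vertical edges fix a noise $n_0$ and set $g_\top=1+M_0\sqrt\theta\phi_{n_0}$ and $g_\bot=1-M_0\sqrt\theta\phi_{n_0}$. The absolute constant $M_0$ is so large that \eqref{pos} also holds with $M_0\phi_{n_0}-\phi_n$ in place of $\phi_n$. On horizontal edges fix $a_\pm\in G\cap S_\pm$ and set
\[
L_\top\varphi=\varphi(a_+)-\eta_0\varphi(a_-),\qquad L_\bot\varphi=\varphi(a_-)-\eta_0\varphi(a_+),
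\]
with $\eta_0>0$ small. The partial order is
\[
\bot\ <\ \text{every spin of sign }-\ <\ \text{every spin of sign }+\ <\ \top .
\]
Different spins of the same sign are not comparable. To \emph{raise} a spin means to move it up by one level. We allow $\alpha$ to depend on the vertex, and write $D=\partial_\alpha\log A$.

\begin{prop}\label{mono}
Suppose that the limit point is on the van der Waals line, that $\eps/\la$ converges in $(0,\infty)$, and that $(\nu-\nu_0)/\eps$ converges in $\R$. One can choose $\ell$ and $\eta_0$ so that, for $\ga$ small, the following hold in a neighborhood of the given parameters.
\begin{enumerate}
\item[(M1)] $A$ lies between two positive constants, and $D$ is bounded.
\item[(M2)] Consider the conditional density of a spin given all the others. If another spin, or the value of $\alpha$ at some vertex, is raised, this density does not decrease at any value of sign $+$, and does not increase at any value of sign $-$.
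\item[(M3)] $D$ is increasing in $\alpha$, and increases by at least a constant $c>0$ when one of its four spins is raised.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\ell$ so that $\theta$ converges to a small positive number, still called $\theta$. In the limit $u$ is of order $\theta$ and $\alpha=O(\theta)$. By Proposition \ref{block}, $A$ and its first two derivatives in $\alpha$ converge, uniformly in the spins, to those of
\[
A^0=K^0\big[e^{\alpha\int m}g_{y_u}g_{y_d}\big](s_l,s_r),
\]
where $s_l,s_r$ are the signs of $y_l,y_r$. Property (M1) is clear. It suffices to prove (M2) and (M3) for $A^0$ with strict inequalities, uniformly in the noises; in (M2) only changes at the two end points of the edge have any effect. Such inequalities persist under uniformly small perturbations. Below, $c$, $C$ and $O(\cdot)$ are independent of $\theta$, and $\Delta=\rho_+-\rho_-$. We first ignore the horizontal values $\top,\bot$.

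\emph{Step 1: paths.} Let $\cP$ be any law on paths which has density $1+O(\sqrt\theta)$ with respect to the law of $\si$ given $\si(0)=s$, $\si(1)=s'$. The laws obtained by weighting with $e^{\alpha\int\rho_\si}$ and with one or two factors $g_y(\rho_\si)$ are of this kind.

If $s\ne s'$, then up to a relative error $O(\sqrt\theta)$ the path has one flip, at a uniform position. If $s=s'$, the path is constant except with probability $O(u^2)$. It has two flips at $z<z'$ with density $u^2(1+O(\sqrt\theta))$, and more flips with probability $O(u^4)$. Put $w_0=1$ in the first case and $w_0=u^2$ in the second. Then, for bounded $\Phi,\Phi'$,
\begin{align}
\cP[\rho_{\si(z)}]&=(1-z)\rho_s+z\rho_{s'}+O(\sqrt\theta),\label{mean}\\
{\rm Cov}_\cP(\rho_{\si(z)},\rho_{\si(z')})&=w_0\big(\Delta^2\cG(z,z')+O(\sqrt\theta)\big),\label{cov}\\
|{\rm Cov}_\cP(\Phi,\Phi')|&\le Cw_0\|\Phi\|_\infty\|\Phi'\|_\infty .\label{cov2}
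\end{align}

\emph{Step 2: the effect of a change on the path.} Let $\delta\cP$ be the change of $\cP$ when one spin is raised, or its derivative with respect to $\alpha$. We claim that for some $w>0$, all bounded $\Phi$ and all $n$,
\begin{equation}\label{resp}
|\delta\cP[\Phi]|\le Cw\|\Phi\|_\infty,\qquad\delta\cP[\phi_n(\rho_\si)]\ge cw,\qquad\delta\cP\big[\textstyle\int\rho_\si\big]\ge cw .
\end{equation}
For a horizontal spin this holds with $w=1$, by \eqref{mean} and \eqref{pos}.

Raising a vertical spin multiplies the weight of a path by
\begin{equation}\label{ratio}
g_{y'}/g_y=1+\sqrt\theta\,\psi+O(\theta),
\end{equation}
where $\psi$ is $\phi_n+\phi_{n'}$ or $M_0\phi_{n_0}-\phi_n$. In both cases $\psi$ satisfies \eqref{pos}. By \eqref{cov2},
\[
\delta\cP[\Phi]=\frac{{\rm Cov}_\cP(g_{y'}/g_y,\Phi)}{\cP[g_{y'}/g_y]}
=\sqrt\theta\,{\rm Cov}_\cP(\psi,\Phi)+O(\theta w_0\|\Phi\|_\infty).
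\]
Since $\int\cG(z,z')dz'=z(1-z)/2$, \eqref{cov} and \eqref{pos} give \eqref{resp} with $w=\sqrt\theta w_0$.

For the derivative in $\alpha$ we have $\delta\cP[\Phi]={\rm Cov}_\cP(\int\rho_\si,\Phi)$, and \eqref{resp} holds with $w=w_0$. As $D=\cP[\int\rho_\si]$, the last inequality in \eqref{resp} is (M3).

\emph{Step 3: (M2) for a vertical spin $y=(s,n)$.} Let $\cP$ be the path law, without the factor $g_y$, at the end point where the change is made. The conditional law of $y$ has density $1+O(\sqrt\theta)$ with respect to its a priori law. The change multiplies this density, up to normalization, by $1+e(y)$, where
\[
e(y)=\frac{\delta\cP[g_y]}{\cP[g_y]}=s\sqrt\theta\,\delta\cP[\phi_n]+O(\theta w).
\]
Under the a priori law $s$ is symmetric and independent of $n$. Hence the conditional mean $\bar e$ of $e(y)$ is $O(\theta w)$, and
\[
s\,(e(y)-\bar e)\ge c\sqrt\theta w-C\theta w>0
\]
for small $\theta$. This is (M2). For $\alpha$, $e(y)-\bar e$ is the logarithmic derivative of the density, and the same computation applies.

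\emph{Step 4: (M2) for a horizontal spin.} Now $A^0$ depends only on the sign of the spin, and both signs have conditional probability bounded below. So we need only check that the change increases the odds of $+$ against $-$. For the opposite horizontal spin this holds because $A^0$ is of order $1$ for equal signs and of order $u$ for different signs. For a vertical spin it follows from \eqref{ratio}, \eqref{mean} and \eqref{pos}: the mean of $g_{y'}/g_y$ is larger by at least $c\sqrt\theta-C\theta$ when the sign is $+$. For $\alpha$ it follows from (M3).

\emph{Step 5: the horizontal values $\top,\bot$.} Fix $\theta$. As a function of one horizontal spin, $A^0(+)=A^0(\top)+\eta_0A^0(-)$. For $\eta_0$ small, $A^0(\top)$ is positive, and the inequalities already proved persist when that spin is $\top$. Moreover, the conditional law of any other spin given $+$ is a strict convex combination of its laws given $\top$ and given $-$, and the same is true of $D$. So the change from $+$ to $\top$ is a positive multiple of the change from $-$ to $+$. The value $\bot$ is treated in the same way.
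\end{proof}

\section{Mixing estimates}\label{sec:mixing}

We first treat the critical region, and then the parameters for which the layers are almost independent.

\begin{prop}\label{planar}
In the setting of Proposition \ref{mono}, for $\ga$ small, if the compressibility is finite at $(\beta,\nu)$, then $(\beta,\nu)$ is regular.
\end{prop}

\begin{proof}
Here $\ga$ is fixed, and constants may depend on it. Suppose two laws of one spin are ordered as in (M2). Their maximal coupling preserves the order, because the two excess masses are carried by opposite signs. Coupling two heat-bath dynamics in this way, as in Holley's theorem \cite{Holley}, shows that the measure in any finite set of edges is stochastically increasing in the boundary spins and in the fields $\alpha$.

Consequently, two ordered measures can be coupled by revealing the spins one at a time, in any adapted order, each time with the maximal coupling of the two conditional laws. This coupling is monotone. By (M1), each revealed pair agrees with conditional probability at least some $c_1>0$. The probability that the two spins on an edge disagree is the difference between their probabilities of having sign $+$.

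Let $V_L=\{-L,\dots,L\}^2$, and let $\partial V_L$ be the set of $4(2L+1)$ edges leaving it. Let $\delta_L$ be the largest disagreement probability of the four edges at the origin, for the boundary conditions $\top$ and $\bot$ on $\partial V_L$. It is nonincreasing in $L$.

Let $D^\top_L(\alpha)$ and $D^\bot_L(\alpha)$ be the expectations of $D$ at the origin for these boundary conditions. As $L\to\infty$ they decrease and increase, respectively, to limits $D^\top(\alpha)$ and $D^\bot(\alpha)$, which are increasing in $\alpha$. By (M1) the pressure per vertex does not depend on the boundary condition, and it equals $P(\alpha)=\ell p(\beta,\nu_0+\alpha/\ell)+{\rm const}$. Differentiating in finite volume shows that $P$ is a primitive of both limits. So they lie between the one-sided derivatives of $P$. The hypothesis therefore gives a constant $\chi_0$ such that, for small $\eta$,
\begin{equation}\label{lip}
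|D^{\top}(\alpha+\eta)-P'(\alpha)|\le\chi_0|\eta|,\qquad|D^{\bot}(\alpha+\eta)-P'(\alpha)|\le\chi_0|\eta| .
\end{equation}

\emph{Step 1: $\delta_L\le C/L$.} Put $e_+=D^\top_{4L}(\alpha)-P'(\alpha)$ and $e_-=P'(\alpha)-D^\bot_{4L}(\alpha)$. Both are nonnegative and bounded, and $e_++e_-\ge c\,\delta_{4L}$ by (M3). Enlarge $\chi_0$ so that \eqref{lip} and (M1)--(M3) hold for $|\eta|\le e_\pm/\chi_0$, for all $L$.

In $V_{3L}$ take the field $\alpha+\eta$ on $V_L$ and $\alpha$ elsewhere, and let $\Omega(\eta)=\log(Z^\top/Z^\bot)$. For $\eta\ge0$, monotonicity shows that the expectation of $D$ at a vertex of $V_L$ is at least $D^\top_{4L}(\alpha)$ under $\top$, and at most $D^\bot(\alpha+\eta)$ under $\bot$. Thus $\Omega'(\eta)\ge|V_L|(e_+-\chi_0\eta)$. In the same way $\Omega'(\eta)\ge|V_L|(e_--\chi_0|\eta|)$ for $\eta\le0$. With $\eta_\pm=\pm e_\pm/\chi_0$ we obtain
\begin{equation}\label{low}
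\Omega(\eta_+)-\Omega(\eta_-)\ge|V_L|\,\frac{e_+^2+e_-^2}{2\chi_0}\ge cL^2\delta_{4L}^2 .
\end{equation}

Let $\Psi$ be the logarithm of the ratio of the partition functions of $V_{3L}\setminus V_{2L}$ with outer boundary conditions $\top$ and $\bot$, as a function of the spins on $\partial V_{2L}$. It does not depend on $\eta$, and
\[
\Omega(\eta)=\log\langle e^{\Psi}\rangle^{\bot,\eta}=-\log\langle e^{-\Psi}\rangle^{\top,\eta}.
\]
By Jensen's inequality, $\Omega(\eta_+)-\Omega(\eta_-)\le\langle\Psi\rangle^{\top,\eta_+}-\langle\Psi\rangle^{\bot,\eta_-}$. These two measures are ordered. Each edge of $\partial V_{2L}$ touches the center of a translate of $V_{L-1}$ contained in $V_{3L}\setminus V_L$, so its disagreement probability is at most $\delta_{L-1}$. By (M1), changing one spin changes $\Psi$ by at most a constant. Hence
\begin{equation}\label{up}
\Omega(\eta_+)-\Omega(\eta_-)\le CL\,\delta_{L-1}.
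\end{equation}
By \eqref{low} and \eqref{up}, $x_L=L\delta_L$ satisfies $x_{8L}^2\le Cx_L$. So $x_L$ is bounded along the powers of $8$, and then for all $L$ by monotonicity of $\delta_L$.

\emph{Step 2: $\liminf L\delta_L=0$.} Couple $\top$ and $\bot$ in $V_{3L}$, and let $N_r$ be the number of disagreements on $\partial V_r$. By Step 1, $EN_r\le4(2r+1)\delta_L\le C$ for $r\le2L$.

Reveal first all edges not interior to $V_{2L}$. Then, for $r=2L,\dots,L+1$, reveal the remaining edges which touch $V_r\setminus V_{r-1}$. Begin with those, at most $3N_r$, which share a vertex with a disagreement on $\partial V_r$. With conditional probability at least $c_1^{3N_r}$ they all agree. The unrevealed spins then have identical boundary conditions, and no further disagreement occurs.

Given $B>0$, either at least half of these $r$ have $N_r>B$, or at least half have $N_r\le B$. Hence
\[
{\rm Prob}(N_L>0)\le\frac{2C}B+\big(1-c_1^{3B}\big)^{L/2},
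\]
and the left side tends to $0$ as $L\to\infty$. Conditioning on the spins on $\partial V_L$ gives $\delta_{3L}\le{\rm Prob}(N_L>0)\,\delta_L$. So $L\delta_L\to0$ along the powers of $3$.

\emph{Step 3.} The same conditioning in $V_{L+L'}$ gives $\delta_{L+L'}\le4(2L+1)\,\delta_{L'}\,\delta_L$. By Step 2 there is $L$ with $4(2L+1)\delta_L<1/2$. This is a condition on a finite box, so it holds for nearby parameters too. It implies that $\delta_{L'}$ decays exponentially, uniformly in a neighborhood. Every boundary condition for the spins lies between $\bot$ and $\top$, and regularity follows.
\end{proof}

Call a layer \emph{$\ell$-mixing} if its kernel $k_\ell$ at $(\beta,\nu)$ satisfies
\begin{equation}\label{cross}
\frac{k_\ell(a,b)\,k_\ell(a',b')}{k_\ell(a,b')\,k_\ell(a',b)}\le1+\theta_0\qquad\text{for all }a,b,a',b' ,
\end{equation}
where $\theta_0$ is fixed in the next lemma. These cross ratios are the same as those of $K[e^{\alpha\int m}]$ computed with any reference $\nu'$, since the two kernels differ by a function of $a$ times a function of $b$.

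\begin{lem}\label{dob}
There is an absolute constant $\theta_0>0$ such that $(\beta,\nu)$ is regular whenever the layer is $\ell$-mixing for some $\ell$ with $\beta\eps\ell\le\theta_0$.
\end{lem}

\begin{proof}
Take $\nu'=\nu$, and use the windows as horizontal spins. By \eqref{cross}, $k_\ell=1+O(\theta_0)$. So all vertex weights are $1+O(\sqrt{\theta_0})$, also for nearby parameters. Each spin interacts with six others. For small $\theta_0$ Dobrushin's uniqueness condition holds, and it gives exponential decay of the influence of the boundary (\cite{Georgii}, Chapter 8).
\end{proof}

\begin{prop}\label{weak}
The point $(\beta,\nu)$ is regular for $\ga$ small in each of the following cases.
\begin{enumerate}
\item[(a)] The limit point is off the van der Waals line.
\item[(b)] It is on the line, and $\eps/\la\to0$.
\item[(c)] It is on the line, $\eps/\la$ is bounded, and $|\nu-\nu_0|/\eps\to\infty$.
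\end{enumerate}
\end{prop}

\begin{proof}
We check the hypothesis of Lemma \ref{dob}. In case (a) there is only one type. By Lemma \ref{ld}(a),(b), any two chains can be made to meet within $N=e^{C\zeta/\ga}$ steps with probability at least $1/2$. After $N\ga^{-2}$ steps the distance from $\pi$ is at most $2^{-1/\ga^2}$. Together with the bound on $k_r$ in Lemma \ref{ld}(b), this gives $k_\ell\to1$ uniformly for $\ell=e^{C'\zeta/\ga}$. If $\zeta$ is small, $\eps\ell\to0$.

In cases (b) and (c) put $d=\nu-\nu_0$ and $d_0=e^{-F/(5\ga)}$. We suppose $d\ge0$; for $d<0$ exchange the roles of $+$ and $-$. Write $K_r$ for the kernel $K[e^{dr\int m}]$ of a block of length $r$, with reference $\nu_0$. Then $K_{r+r'}=K_rK_{r'}$ as operators on $L^2(\pi)$. Passing to a subsequence, we are in one of three situations.

\emph{1. $d/\la$ converges to a finite limit.} Then we are in case (b). Take $r=u/\la$ with $u$ large. By Proposition \ref{block}, $K_r$ converges on $G\times G$ to a multiple of the matrix
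\[
\exp\begin{pmatrix}v&u\\u&-v\end{pmatrix}
\]
for some real $v$. This matrix has determinant $1$ and off-diagonal entries at least $u$, so its cross ratios are at most $1+u^{-2}$. By \eqref{K}, $K_r$ is bounded above and below everywhere. Hence all cross ratios of $K_{3r}=K_rK_rK_r$ are at most $1+u^{-2}+o(1)$. Also $\eps r\to0$.

\emph{2. $d/\la\to\infty$ and $d\le2d_0$.} Fix $\alpha$ with $e^{-\alpha(\rho_+-\rho_-)}=1/4$, and let $r_1=\alpha/d$, so that $\la r_1\to0$. By Proposition \ref{block} and the bound $k_{r_1}\le4$, the operator $K_{r_1}$ differs by $o(1)$, in Hilbert--Schmidt norm, from $e^{\alpha\rho_+}\Pi_++e^{\alpha\rho_-}\Pi_-$. Here $\Pi_s$ is the projection on $\mathbf 1_{S_s}$. So $K_{r_1}$ has a simple leading eigenvalue $\La_0\to e^{\alpha\rho_+}$, and
\[
\|\La_0^{-j}K_{r_1}^j-\psi\otimes\tilde\psi\|\le C2^{-j}\qquad\text{for all }j,
\]
where $\psi,\tilde\psi\ge0$ are close in $L^2$ to $\sqrt2\,\mathbf 1_{S_+}$.

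Let $r_2=u/\la$ with $u>0$ small. By \eqref{K}, $c\le K_{r_2}(a,b)\le4e^{2dr_2}$. For $\ell=2r_2+jr_1$ we get
\[
\La_0^{-j}K_\ell(a,b)=\varphi(a)\tilde\varphi(b)+O(2^{-j}e^{4dr_2}),\qquad\varphi,\tilde\varphi\ge c .
\]
Take $j=\lceil8dr_2\rceil$. Since $dr_2\to\infty$, the error tends to $0$, and the layer is $\ell$-mixing. As $\ell\approx(2+8\alpha)u/\la$, we have $\beta\eps\ell\le\theta_0$ if $u$ is small.

Note that $\log\La_0=r_1(p^0(\beta,\nu)-p^0(\beta,\nu_0))$. Taking $d=d_0$ and using convexity, we see that the density of the layer is at least $\rho_+-o(1)$ at every chemical potential above $\nu_0+d_0$.

\emph{3. $d>2d_0$.} We now use the chain at $(\beta,\nu)$. With any boundary condition, the logarithm of the partition function of an interval of length $r$ is $rp^0+O(\ga^{-1})$. By the last remark, in unscaled variables and uniformly in $a$,
\[
\E\big[e^{-d_0\int_0^rm}\,\big|\,X_0=a\big]\le\exp\big\{C/\ga-rd_0(\rho_+-o(1))\big\}.
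\]
Take $r=d_0^{-2}$. By Chebyshev's inequality, the average of $m$ over $[0,r]$ is at least $\rho_+-o(1)$ with probability $1-o(1)$. By Lemma \ref{ld}(a), all but a small fraction of the windows in $[0,r]$ are good, with probability close to $1$. So most of them are good of type $+$, and two independent chains are simultaneously in such windows before $r$. The argument of case (a) now shows that the layer is $\ell$-mixing for $\ell=re^{C\zeta/\ga}$. Since $\eps\le C\la$, we have $\eps\ell\to0$ for small $\zeta$.
\end{proof}

\section{Peierls estimates}\label{sec:peierls}

We use Pirogov--Sinai theory for contour weights of either sign, in the following form (\cite{BI,BK}; see also Sections 4 and 5 of \cite{BBCK}). A configuration on the torus $(\Z/L\Z)^2$ consists of a set of defects and a label $\pm$ on each component of its complement. Connectivity includes diagonals. The components $Y$ of the defect set, with the adjacent labels, are the contours. A configuration has a factor $e^{-e_s}$ for each site of label $s$, and a real translation invariant factor $z(Y)$ for each contour. Suppose that $e_\pm$ are affine in a parameter $\alpha$ with slopes bounded by $1$, and that on an interval of values of $\alpha$
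\begin{equation}\label{peierls}
|\partial^j_\alpha z(Y)|\le(2|Y|)^je^{-(\tau+\min_se_s)|Y|},\qquad j=0,1,2 .
\end{equation}
If $\tau$ is large, there are $C^1$ functions $\hat e_\pm(\alpha)$ such that $L^{-2}\log Z\to-\min_s\hat e_s$. The differences $\hat e_s-e_s$ and their derivatives are bounded by a quantity which depends only on $\tau$ and vanishes as $\tau\to\infty$.

\begin{prop}\label{coex}
Suppose that $\beta$ converges to a value larger than $27/4$ and that $\eps/\la\to\infty$. For $\ga$ small there is $\nu=\nu_\beta+o(1)$ at which the left and right derivatives of $p(\beta,\cdot)$ are $\rho_-+o(1)$ and $\rho_++o(1)$.
\end{prop}

\begin{proof}
Use the blocks of Section \ref{sec:hidden} with reference $\nu_0$. Choose $\ell$ so that $\theta$ converges to a large number, still called $\theta$. Then $\la\ell\to0$. Let $\alpha$ be within distance $1$ of $\alpha_0=-\theta(\rho_++\rho_-)$.

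Attach to each vertex $v$ the window $a_v$ at the left end of its block, its label $s_v$, and an independent uniform variable used to sample the block given its end windows. Write $v'$ for the vertex above $v$, and $k_v$ for the value of $k_\ell$ at the end windows of $v$. Up to a factor independent of $\alpha$, the partition function on the torus is $\sum_{(s_v)}E\prod_vw_v$, where
\[
w_v=\pi(S_{s_v})\sqrt{k_vk_{v'}}\;\exp\Big\{\int_0^1\Big(\alpha m_v+\theta m_v^2-\frac\theta2(m_v-m_{v'})^2\Big)\Big\}.
\]
Under $E$ the variables at different vertices are independent, and $a_v$ has law $\pi_{s_v}$. The factor $w_v$ depends only on the variables at the four corners of the plaquette with lower left corner $v$.

Put $e_s=-\alpha\rho_s-\theta\rho_s^2$. The factors $w_v$ are bounded. By Proposition \ref{block} with $u=0$, they converge in $L^4$, together with two derivatives in $\alpha$, to the following limits:
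\begin{itemize}
\item $e^{-e_s}$, if the four labels are equal to $s$;
\item $e^{-e_s-\theta(\rho_+-\rho_-)^2/2}$, if the lower labels are $s$ and the upper ones are $-s$;
\item $0$ in all other cases.
\end{itemize}
In the first case write $w_v=e^{-e_s}+(w_v-e^{-e_s})$, and expand the product. Call a plaquette a defect if its labels are not all equal, or if the second term is chosen. Plaquettes which are not defects and share a corner have the same label. Different contours share no corner, so the expectation factorizes over the contours.

The plaquettes fall into four classes, and within each class their factors are independent. By H\"older's inequality, the expectation of a product of factors is bounded by the product of their $L^4$ norms. A contour $Y$ has at most $16^{|Y|}$ assignments of labels. So for $\ga$ small \eqref{peierls} holds with $e^{-\tau}=32\,e^{-\theta(\rho_+-\rho_-)^2/2}$.

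The difference $e_+-e_-$ vanishes at $\alpha_0$ and has slope $\rho_--\rho_+$. For large $\theta$, therefore, $\hat e_+-\hat e_-$ changes sign at one point $\alpha$. At $\nu=\nu_0+\alpha/\ell$ the one-sided derivatives of $p$ are $-\hat e_\pm'(\alpha)$. They are arbitrarily close to $\rho_\pm$ when $\theta$ is large. To conclude, let $\theta\to\infty$ slowly.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\mathcal R=[\beta_1,\beta_2]\times[-M,M]$. If $\beta\to\beta_\infty>27/4$, Proposition \ref{kernel} gives
\[
\ga\log(\eps/\la)\to F(\beta_\infty)-F(\beta_*).
\]
By Lemma \ref{Fmon}, $\eps/\la\to0$ if $\beta_\infty<\beta_*$, and $\eps/\la\to\infty$ if $\beta_\infty>\beta_*$.

Fix $\delta>0$. By compactness and Proposition \ref{weak}(a),(b), for $\ga$ small all points of $\mathcal R$ with $\beta\le\beta_*-\delta$ are regular. By compactness and Proposition \ref{coex}, for $\ga$ small the density jumps, at some $\nu\in(-M,M)$, on every isotherm with $\beta\in[\beta_*+\delta,\beta_2]$. Letting $\delta\to0$ slowly defines $\beta_c'$.

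Limits of Gibbs measures with periodic boundary conditions, taken from the two sides of a jump, are translation invariant Gibbs measures whose densities are the one-sided derivatives of $p$. Moreover $|p-p^0|\le C\eps$, and $p^0$ converges to its van der Waals value \cite{LP}. Together with Proposition \ref{coex} this proves (iii).

The singular points of $\mathcal R$ form a compact set, which we have just shown to be nonempty. Let $\beta_c$ be the smallest value of $\beta$ in this set. Then (i) holds, $\beta_c\le\beta_c'$, and $\beta_c\to\beta_*$.

We claim that for $\ga$ small the compressibility is infinite at some point $(\beta_c,\nu_c)$ with $|\nu_c|<M$. Suppose that this fails along a sequence $\ga\to0$, and choose singular points $(\beta_c,\nu)\in\mathcal R$. By Proposition \ref{weak}(a), $\nu\to\nu_{\beta_*}$. Passing to a subsequence, $\eps/\la$ and $(\nu-\nu_0)/\eps$ converge in the extended real line. There are three possibilities.
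\begin{itemize}
\item $\eps/\la\to\infty$. By Proposition \ref{coex} the density jumps on the isotherm $\beta_c$, and the compressibility is infinite at the jump.
\item $\eps/\la\to0$, or $\eps/\la$ is bounded and $|\nu-\nu_0|/\eps\to\infty$. By Proposition \ref{weak}(b),(c) the point $(\beta_c,\nu)$ is regular.
\item $\eps/\la$ has a limit in $(0,\infty)$ and $(\nu-\nu_0)/\eps$ has a finite limit. Since $(\beta_c,\nu)$ is singular, Proposition \ref{planar} shows that the compressibility is infinite there.
\end{itemize}
Each possibility contradicts our assumptions, and the claim follows. The point $(\beta_c,\nu_c)$ is singular, so $\nu_c\to\nu_{\beta_*}$ by Proposition \ref{weak}(a).

Finally, fix $\ga$ and suppose that \eqref{diverge} fails. Then there are $C<\infty$ and $\beta_n\uparrow\beta_c$ such that $0\le\partial_\nu^2p(\beta_n,\nu)\le C$ on $[-M,M]$. The pressure is continuous in $\beta$, so $p(\beta_c,\nu)$ is convex and $p(\beta_c,\nu)-C\nu^2/2$ is concave on that interval. The density on the isotherm $\beta_c$ is then Lipschitz in $(-M,M)$, contrary to the claim. This proves (ii). \qed

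\end{document}
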